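\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{question}{Question}

\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\F{\mathbb{F}}
\def\gl{\operatorname{GL}} \def\SL{\operatorname{SL}} \def\ind{\operatorname{Ind}}
\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\la{\lambda} \def\eps{\varepsilon}
\def\wt{\widetilde}

\begin{document}

\title[Taut sutured manifolds and integral twisted homology]{Taut sutured manifolds and integral twisted homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that tautness of a sutured manifold $(M,\g)$ is certified by the vanishing of the \emph{integral} twisted homology of $(M,R_\pm)$ for a representation into $\SL(k,\Z)$. The representation can instead be taken unitary over a ring of algebraic integers, or orthogonal over $\Z[1/p]$. In each case one representation also certifies all finite covers of $M$. This strengthens a theorem of Friedl and Kim.
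\end{abstract}

\maketitle

%=====================================
\section{Introduction}

A sutured manifold $(M,\g)$ is a $3$-manifold whose boundary is divided by a union of annuli $\g$ into two oriented surfaces $R_-$ and $R_+$. It is \emph{balanced} if these have the same Euler characteristic. It is \emph{taut} if $M$ is irreducible and both surfaces have the least complexity in their class in $H_2(M,\g;\Z)$.

Let $\a\colon\pi_1(M)\to\gl(k,A)$ be a representation over a commutative ring $A$. In the terminology of Agol and Dunfield \cite{AD20}, $(M,\g)$ is an \emph{$\a$-homology product} if
\[ H_*(M,R_-;A^k)=H_*(M,R_+;A^k)=0, \]
where the coefficients are twisted by $\a$. Friedl and Kim \cite[Theorems~1.1 and~4.1]{FK13} proved that an irreducible balanced sutured manifold, other than a ball or a solid torus, is taut precisely when it is a homology product for some unitary representation over $\C$.

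Their representations have finite image. The proof gives no control over torsion in the corresponding integral homology, and the representation has to be changed as one passes to finite covers. Our main theorem removes both restrictions.

\begin{theorem}\label{thm:main}
Let $(M,\g)$ be an irreducible balanced sutured manifold which is neither a ball nor a solid torus, and let $p$ be a prime. For each of the following three kinds of representation, $(M,\g)$ is taut if and only if it is an $\a$-homology product, over the indicated ring, for some $\a$ of that kind:
\begin{enumerate}
\item $\a\colon\pi_1(M)\to\SL(k,\Z)$;
\item $\a\colon\pi_1(M)\to\gl(k,\Z[\la])\cap U(k)$, where $\la\in\C$ is an algebraic unit;
\item $\a\colon\pi_1(M)\to\SL(k,\Z[1/p])$, preserving a positive definite quadratic form.
\end{enumerate}
If $(M,\g)$ is taut, then in each case $\a$ can be chosen so that, in addition, every finite cover of $(M,\g)$ is a homology product for the complexification of $\a$.
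\end{theorem}

Case (2) contains the theorem of Friedl and Kim. Case (1) gives a single representation which works over all fields. It has the following counterpart for the Thurston norm, in which $\tau$ denotes twisted Reidemeister torsion.

\begin{corollary}\label{cor:norm}
Let $N\neq S^1\times D^2$ be an irreducible $3$-manifold with empty or toroidal boundary which is not a closed graph manifold, and let $0\ne\phi\in H^1(N;\Z)$. There is a representation $\a\colon\pi_1(N)\to\SL(k,\Z)$ such that for every field $\F$,
\[ \deg\tau(N;\a_\F\otimes t^\phi)=k\,\|\phi\|_T. \]
\end{corollary}

The closest earlier result that we know is due to Friedl and Nagel \cite{FN15}, who built on work of Friedl and Vidussi \cite{FV15}. They found integral representations with finite image which detect the Thurston norm over $\C$ and modulo almost all primes. In other directions, Herrmann \cite{He23} characterized tautness by $\ell^2$-Betti numbers, and the size of $k$ over $\C$ was studied by Agol and Dunfield \cite{AD20} and by Nichols \cite{Ni18}. We prove nothing about the size of $k$ over $\C$.

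Theorem \ref{thm:main} is sharp in three respects, as we show in Section \ref{section:product}. If $(M,\g)$ is not a product, then no representation with finite image certifies all finite covers. In particular the last assertion fails if $\Z[1/p]$ is replaced by $\Z$ in (3). Under the same assumption, the last assertion fails for the integral homology of the covers. Finally, the dimension in (1) cannot be bounded, even for handlebodies of genus two. One natural statement remains undecided here: we do not know whether, if the covers are ignored, the representation in (1) can have finite image. See Section \ref{section:remarks}.

As in \cite{FK13}, we double $M$ and apply the virtual fibering theorem. We then produce a family of representations $\a_t$, induced from characters of a finite cover, whose failure to give a homology product is measured by a Laurent polynomial $\Delta(t)$. We show that both extreme coefficients of $\Delta$ are $\pm1$. We also show that its roots stay in a fixed annulus when $\a_t$ is tensored with any unitary representation. It then remains to choose an algebraic number at which $\Delta$ is a unit and which has a conjugate outside this annulus, or which is not an algebraic integer.

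Section \ref{section:def} contains the definitions, some preliminary lemmas and the sharpness statements. Sections \ref{section:if} and \ref{section:onlyif} contain the proofs of the two directions of Theorem \ref{thm:main}.

\subsection*{Conventions and notations.}
Unless we say otherwise, $3$-manifolds are compact, connected and oriented, and finite covers are connected. Representations are of finite rank over a commutative ring. Numbered references to \cite{FK13} are to the arXiv version.

%=====================================
\section{Definitions and preliminaries}\label{section:def}

\subsection{The Thurston norm}\label{section:tn}

The \emph{complexity} $\chi_-(S)$ of a compact surface $S$ is the sum of $\max\{-\chi(S_i),0\}$ over its components $S_i$. Let $W$ be an irreducible $3$-manifold with empty or toroidal boundary. The Thurston norm $\|\phi\|_T$ of $\phi\in H^1(W;\Z)$ is the least complexity of a properly embedded surface dual to $\phi$. It extends to a seminorm on $H^1(W;\R)$ \cite{Th86}, and passing to a finite cover multiplies it by the degree \cite[Corollary~6.13]{Ga83}.

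A class is \emph{fibered} if it is represented by a nowhere vanishing closed $1$-form. An integral class is fibered exactly when it is induced by a fibration over $S^1$, and the fiber is then norm minimizing. If the fibers have negative Euler characteristic, then the fibered classes form a finite disjoint union of open convex cones in $H^1(W;\R)$, the \emph{fibered cones} \cite{Th86}.

\subsection{Sutured manifolds}

We use the definitions of \cite[Section~2.2]{FK13}, which go back to Gabai \cite{Ga83}. In particular $\partial M\neq\emptyset$, every component of $\g$ is an annulus, and $R_\pm$ may have closed components. If $(M,\g)$ is taut and $M$ is neither a ball nor a solid torus, then $R_\pm$ are incompressible and have no disk or sphere components \cite[Lemma~2.1 and Section~4.3]{FK13}.

The next lemma allows us to assume that there is at least one suture.

\begin{lemma}\label{lem:addsutures}
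Let $(M,\emptyset)$ be taut, where $M$ is neither a ball nor a solid torus. There is a taut sutured structure $\g'\neq\emptyset$ on $M$ with the following property: for every representation $\a$, if $(M,\g')$ is an $\a$-homology product, then so is $(M,\emptyset)$.
\end{lemma}

\begin{proof}
After exchanging $R_-$ and $R_+$ if necessary, we can pick a non-separating simple closed curve $c$ on a component of $R_+$. In an annular neighborhood $N$ of $c$ we place four parallel sutures, which cut off three consecutive annuli $A_1,A_0,A_2$. We put $R'_-=R_-\cup A_1\cup A_2$ and let $R'_+\subset R_+$ be the rest of $\partial M\setminus\g'$. Then $\chi_-(R'_\pm)=\chi_-(R_\pm)$.

Let $S$ represent $[R'_+]\in H_2(M,\g';\Z)$. We cap off the boundary curves which are inessential in $\g'$ and discard spheres. This does not increase $\chi_-(S)$. No disks remain, because $c$ is essential in $M$. The curves of $\partial S$ are parallel to $c$ and sum to zero in $H_1(N;\Z)$, so we can join them in pairs by annuli near $N$. We obtain a closed surface of the same complexity. It is homologous to $R_+$, since $H_2(M;\Z)\to H_2(M,N;\Z)$ is injective. Hence $\chi_-(S)\ge\chi_-(R_+)$, and $(M,\g')$ is taut.

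Now suppose that $(M,\g')$ is an $\a$-homology product. With twisted coefficients, the map
\[ H_*(R_-)\oplus H_*(A_1)\oplus H_*(A_2)\to H_*(M) \]
is an isomorphism. The last two summands have the same image, so both vanish. Therefore $H_*(M,R_-)=0$, and all curves and annuli parallel to $c$ are acyclic. By Mayer--Vietoris, $H_*(R'_+)\to H_*(R_+)$ is an isomorphism, so $H_*(M,R_+)=0$ as well.
\end{proof}

\subsection{Twisted homology and torsion}

Let $W$ be a $3$-manifold, let $\pi=\pi_1(W)$ and let $\b\colon\pi\to\gl(n,A)$. For subspaces $Z\subset Y\subset W$, not necessarily connected, $H_*(Y,Z;\b)$ denotes homology with the local coefficients given by $\b$. For $\xi\in H^1(W;\Z)$ and a unit $u\in A$, we write $u^\xi$ for the character $g\mapsto u^{\xi(g)}$. If $\wt W\to W$ is a finite cover and $\chi$ is a representation of $\pi_1(\wt W)$, then Shapiro's lemma gives
\begin{equation}\label{equ:shapiro}
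H_*(Y,Z;(\ind\chi)\otimes\b)\cong H_*(\wt Y,\wt Z;\chi\otimes\b),
\end{equation}
where $\wt Y$ and $\wt Z$ are the preimages of $Y$ and $Z$.

We refer to \cite{Tu01} for Reidemeister torsion. We normalize it so that an acyclic based complex concentrated in degrees $2$ and $1$ has torsion $\det\partial$. The torsion $\tau(W;\b)$ is defined up to factors $\pm\det\b(g)$ with $g\in\pi$, and $\doteq$ denotes equality up to such factors. We will repeatedly use the following standard consequence of Nakayama's lemma.
\begin{itemize}
\item[(S)] Let $C$ be a finite based complex over a domain $A$, and suppose that $C$ becomes acyclic over the residue field of a prime $\mathfrak p$. Then $C$ is acyclic over $A_{\mathfrak p}$, its torsion is a unit of $A_{\mathfrak p}$, and the residue of this unit is the torsion of the specialized complex.
\end{itemize}

The \emph{degree} of a non-zero Laurent polynomial is the difference between its highest and lowest exponents. The degree and the lowest coefficient extend to rational functions in the obvious way.

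Fix a finite generating set of $\pi$ which is closed under inversion. We call a complex representation $\b$ \emph{$B$-bounded} if $\b(g)$ has operator norm at most $B$ for every $g$ in this set. Tensoring with a unitary representation preserves this property.

The first part of the following lemma is well known; see \cite{Ch03,GKM05,FK06}.

\begin{lemma}\label{lem:fibered}
Let $W\neq S^1\times D^2$ be irreducible, and let $\xi\in H^1(W;\Z)$ be fibered.
\begin{enumerate}
\item For every $\b\colon\pi\to\gl(n,\F)$ over a field, $W$ is acyclic for $\b\otimes s^\xi$ over $\F(s)$. The torsion has degree $n\|\xi\|_T$, and its lowest coefficient is $\pm\det\b(g)$ for some $g\in\pi$.
\item For every $B$ there is an $\eps>0$ such that $H_*(W;\b\otimes s^\xi)=0$ for all $B$-bounded $\b$, of any dimension, and all $s\in\C$ with $0<|s|<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi=e\xi_0$ with $e\ge1$ and $\xi_0$ primitive, and let $\Sigma$ be the fiber of $\xi_0$. View $W$ as the mapping torus of a cellular approximation of the monodromy, or of its inverse. The twisted complex is then the mapping cone of a chain map which is $1-s^e\b(\mu_j)$ in degree $j$. Here the $\mu_j$ are square matrices over $\Z[\pi]$ that do not depend on $\b$. The norms of the $\b(\mu_j)$ are bounded in terms of $B$, and (2) follows. Moreover
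\[ \tau(W;\b\otimes s^\xi)\doteq\prod_j\det\big(1-s^e\b(\mu_j)\big)^{(-1)^{j+1}}, \]
and each factor has constant term $1$. The product is unchanged if we replace the $\b(\mu_j)$ by the induced maps on $H_j(\Sigma;\b)$. These are isomorphisms, so the degree is $-en\chi(\Sigma)=n\|\xi\|_T$.
\end{proof}

\subsection{Finite covers and product manifolds}\label{section:product}

We now prove the sharpness statements made in the introduction.

\begin{proposition}\label{prop:product}
Let $(M,\g)$ be taut, and suppose that it is not a product, a ball or a solid torus. Let $\a\colon\pi_1(M)\to\gl(k,A)$, where either $A=\C$ and $\a$ has finite image, or $A$ has a finite residue field. Then some finite cover of $(M,\g)$ is not an $\a$-homology product over $A$.
\end{proposition}

\begin{proof}
There is a finite cover of $M$ in which the preimage of $R_-$ is empty or disconnected. This is shown in the proof of \cite[Lemma~2.7]{FK13}, using the separability of $\pi_1(R_-)$. Every further cover $M'$ has the same property, so the untwisted homology $H_*(M',R'_-;\F)$ is non-zero for every field $\F$. Now choose $M'$ so that $\a$, respectively its reduction to the finite residue field, is trivial on $\pi_1(M')$.
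\end{proof}

\begin{example}
Take a solid torus with core $c$ and two parallel sutures, each winding $q$ times along $c$. Attach a product $1$-handle along the sutures. This gives a sutured handlebody $M_q$ of genus two. By excision, each of the pairs $(M_q,R_\pm)$ has a twisted chain complex given by the single map
\[ 1+\a(c)+\dots+\a(c)^{q-1}. \]
Thus $M_q$ is a homology product for the trivial complex representation, and hence taut. Now let $q=2\,|\gl(n,\F_2)|$. For every representation into $\gl(k,\Z)$ with $k\le n$, the map above is zero modulo $2$. So there is no uniform bound for $k$ in Theorem \ref{thm:main}(1).
\end{example}

%=====================================
\section{Proof of the `if' direction of Theorem \ref{thm:main}}\label{section:if}

We use the following result from \cite[Section~3]{FK13}, in the form given in \cite[Section~3]{AD20}.

\begin{theorem}\label{thm:if}
Let $(M,\g)$ be an irreducible sutured manifold which is not a solid torus without sutures. If it is a homology product for some representation over a field, then it is taut.
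\end{theorem}

A finite acyclic complex of free modules is contractible, so it remains acyclic under any extension of scalars. In each of the three cases of Theorem \ref{thm:main} we extend scalars to $\C$ and apply Theorem \ref{thm:if}.

%=====================================
\section{Proof of the `only if' direction of Theorem \ref{thm:main}}\label{section:onlyif}

We will work with surfaces in manifolds with empty or toroidal boundary. Let $R$ be a properly embedded oriented surface in $W$. We write $X$ for the possibly disconnected manifold obtained by cutting $W$ along $R$, and $\partial_-X$ and $\partial_+X$ for the two copies of $R$ in $\partial X$. We call the pair $(W,R)$ \emph{admissible} if the following hold:
\begin{enumerate}
\item $W$ is irreducible with empty or toroidal boundary, and is neither a solid torus nor a closed graph manifold;
\item $R$ is norm minimizing and has no disk or sphere components;
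\item every component of $X$ meets both $\partial_-X$ and $\partial_+X$.
\end{enumerate}
By (3) there is a loop which meets $R$ at least once, and only positively. So the class $\phi$ dual to $R$ is non-zero. By (2) we have $\|\phi\|_T=-\chi(R)$. Every finite cover of an admissible pair is admissible.

We will deduce Theorem \ref{thm:main} and Corollary \ref{cor:norm} from the following theorem.

\begin{theorem}\label{thm:onlyif}
Let $(W,R)$ be admissible. There are a finite cover $\wt W\to W$ and a class $\theta\in H^1(\wt W;\Z)$ such that the induced representations $\a_\la=\ind\la^\theta$ of $\pi_1(W)$ have the following property.

Let $\b\colon\pi_1(W)\to\gl(n,\Z)$, and let $\Lambda$ be $\Z$ or $\Z[1/p]$. Then there is a non-real $\la\in\C$ with $|\la|=1$, such that $\la$ and $\la^{-1}$ are integral over $\Lambda$, and:
\begin{enumerate}
\item[(a)] $H_*(X,\partial_\pm X;\a_\la\otimes\b)=0$ over $\Lambda[\la]$;
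\item[(b)] $H_*(X,\partial_\pm X;\a_{\la'}\otimes\b\otimes\eta)=0$ over $\C$, for every Galois conjugate $\la'$ of $\la$ and every permutation representation $\eta$ of $\pi_1(W)$;
\item[(c)] if $\Lambda=\Z[1/p]$, then all Galois conjugates of $\la$ have modulus one.
\end{enumerate}
\end{theorem}

\subsection{Virtual fibering on both sides of a class}

The next theorem combines Agol's criterion \cite{Ag08} with the virtual specialness results of Agol \cite{Ag13}, Liu \cite{Liu13}, Przytycki--Wise \cite{PW14,PW18} and Wise \cite{Wi21}. For this formulation see \cite[Sections~5.1 and~5.2]{FV15}, and for further references see \cite{AFW15}.

\begin{theorem}\label{thm:agol}
Let $W$ be an irreducible $3$-manifold with empty or toroidal boundary which is not a closed graph manifold. There is a finite cover of $W$ in which the pull-back of every non-zero class in $H^1(W;\R)$ is a limit of fibered classes.
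\end{theorem}

We need to approach $\phi$ by fibered classes from two opposite directions. An analogous symmetry appears in Kielak's work on algebraic fibering \cite{Ki20}.

\begin{lemma}\label{lem:twosided}
Let $(W,R)$ be admissible and let $\phi$ be dual to $R$. After passing to a finite cover, there are classes $\theta_1,\theta_2\in H^1(W;\Z)$ such that $\theta_1+\theta_2$ is a multiple of $\phi$, and $a\phi+b\theta_i$ is fibered for $i=1,2$ and all integers $a\geq0$, $b\geq1$.
\end{lemma}

\begin{proof}
If $W$ is finitely covered by $T^2\times I$, we pass to that cover and take $\theta_1=\theta_2=\phi$. Otherwise all fibers in all finite covers of $W$ have negative Euler characteristic.

By Theorem \ref{thm:agol} we may assume that $\phi$ lies in the closure of a fibered cone. Pick a class $\psi$ in that cone. Then $\phi+\eps\psi$ is fibered for all $\eps>0$.

We apply Theorem \ref{thm:agol} a second time and pull everything back to the new cover. The classes $\phi+\eps\psi$ lie in a single fibered cone $C_1$. For small $\eps>0$, each class $\phi-\eps\psi$ lies in the closure of a fibered cone. As there are only finitely many cones, one of them, say $C_2$, contains $\phi-\eps\psi$ in its closure for arbitrarily small $\eps>0$. Thus $\phi$ lies in the closures of both $C_1$ and $C_2$.

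Fix such an $\eps$. Choose a rational class $\xi\in C_2$ so close to $\phi-\eps\psi$ that $2\phi-\xi\in C_1$. For a suitable integer $m\ge1$ the classes $\theta_1=m(2\phi-\xi)$ and $\theta_2=m\xi$ are integral. They are as required, because the sum of a point of an open convex cone and a point of its closure lies in the cone.
\end{proof}

\subsection{The polynomials $\Delta_\pm$}

Let $(W,R)$ be admissible and write $\pi=\pi_1(W)$. By condition (3), $X$ has a handle decomposition relative to $\partial_-X$ with only $1$- and $2$-handles. Their numbers agree, since $\chi(W)=0$ gives $\chi(X)=\chi(R)$. The chain complex of $(X,\partial_-X)$ is therefore given by one square matrix $D_-$ over $\Z[\pi]$. In the same way we obtain a matrix $D_+$ for $(X,\partial_+X)$. Since $\phi$ vanishes on loops in $X$, we can choose the lifts of the cells so that $\phi$ vanishes on every group element occurring in $D_\pm$.

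For $\b\colon\pi\to\gl(n,A)$ and $\theta\in H^1(W;\Z)$ we define
\[ \Delta^{\b,\theta}_\pm(t)=\det\big((\b\otimes t^\theta)(D_\pm)\big)\in A[t^{\pm1}]. \]
For a unit $\la$ of a commutative $A$-algebra $A'$ we then have, over $A'$,
\begin{equation}\label{equ:unit}
H_*(X,\partial_\pm X;\b\otimes\la^\theta)=0\quad\Longleftrightarrow\quad\Delta^{\b,\theta}_\pm(\la)\text{ is a unit of }A'.
\end{equation}

Write $W=X\cup R\times[-1,1]$, and let $\iota_\pm\colon R\to\partial_\pm X\subset X$ be the two inclusions. For any representation $V$ of $\pi$, the complex $C_*(W;V\otimes z^\phi)$ is the mapping cone of
\begin{equation}\label{equ:cone}
\iota_--z\iota_+\colon C_*(R;V)[z^{\pm1}]\to C_*(X;V)[z^{\pm1}].
\end{equation}
We fix the sign convention for $\phi$ by this formula. Reversing the orientation of $R$ exchanges $\partial_-X$ and $\partial_+X$ and replaces $\phi$ by $-\phi$.

The next proposition is the main step. Its geometric counterpart is Agol's construction of depth one foliations in \cite{Ag08}. The first claim in the proof adapts the degree argument of \cite[Section~4.3]{FK13}.

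\begin{proposition}\label{prop:onesided}
Let $(W,R)$ be admissible. Let $\theta\in H^1(W;\Z)$ be such that $a\phi+b\theta$ is fibered for all integers $a\ge0$, $b\ge1$.
\begin{enumerate}
\item For every representation $\b$ over a field, $\Delta_-^{\b,\theta}$ is non-zero, and its lowest coefficient is $\pm\det\b(g)$ for some $g\in\pi$.
\item For every $B$ there is an $\eps>0$ such that, for all $B$-bounded complex representations $\b$, the polynomial $\Delta_-^{\b,\theta}$ has no root with $0<|t|<\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\b\colon\pi\to\gl(n,\F)$, and write $\Delta=\Delta_-^{\b,\theta}$ and $V=\b\otimes t^\theta$. We regard the cone of \eqref{equ:cone} as a based complex $\mathcal C$ over $\F[z,t^{\pm1}]$.

For $a\ge0$, setting $z=t^a$ gives the complex of $W$ twisted by $\b\otimes t^{a\phi+\theta}$. This is acyclic over $\F(t)$ by Lemma \ref{lem:fibered}. By (S), the complex $\mathcal C$ is acyclic over $\F(z,t)$, and its torsion $\tau(z,t)$ satisfies
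\begin{equation}\label{equ:spec}
\tau(t^a,t)\doteq\tau(W;\b\otimes t^{a\phi+\theta}).
\end{equation}

\begin{claim}
We have $\Delta\neq0$.
\end{claim}

As $a\to\infty$, the left side of \eqref{equ:spec} has degree $a\deg_z\tau+O(1)$. By Lemma \ref{lem:fibered} the right side has degree $n\|a\phi+\theta\|_T=an\|\phi\|_T+O(1)$. Hence
\begin{equation}\label{equ:degz}
\deg_z\tau=n\|\phi\|_T=-n\chi(R).
\end{equation}

We now take homology with coefficients in $V$ over $\F(t)$. Since $\mathcal C$ is acyclic over $\F(z,t)$, the spaces $H_j(R;V)$ and $H_j(X;V)$ have the same dimension $b_j$. Up to a factor in $\F(t)$, we have
\begin{equation}\label{equ:product}
\tau=\prod_{j=0}^2\det\big(\iota_--z\iota_+\colon H_j(R;V)\to H_j(X;V)\big)^{(-1)^{j+1}}.
\end{equation}
The pairs $(X,\partial_\pm X)$ have no homology in degrees $0$ and $3$. So both $\iota_\pm$ are surjective on $H_0$ and injective on $H_2$, and by counting dimensions they are bijective there. The determinants for $j=0$ and $j=2$ thus have degrees $b_0$ and $b_2$ in $z$. By \eqref{equ:degz}, the determinant for $j=1$ has degree $-n\chi(R)+b_0+b_2=b_1$. Its coefficients of $z^0$ and $z^{b_1}$ are therefore non-zero, so $\iota_\pm$ are bijective on $H_1$ too. Hence $H_*(X,\partial_-X;V)=0$, which proves the claim.

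At $z=0$ the complex $\mathcal C$ is the cone of $\iota_-$. By the claim it is acyclic over $\F(t)$, and its torsion is that of $(X,\partial_-X)$. Using (S) once more, we can write $\tau=t^vP/Q$ with coprime polynomials $P,Q\in\F[z,t]$, neither of them divisible by $z$ or by $t$, and
\begin{equation}\label{equ:zero}
\Delta(t)\doteq t^v\,P(0,t)/Q(0,t).
\end{equation}
For large $a$ the polynomials $P(t^a,t)$ and $P(0,t)$ have the same lowest term, and likewise for $Q$. So (1) follows from \eqref{equ:spec}, \eqref{equ:zero} and Lemma \ref{lem:fibered}(1).

Now let $\F=\C$ and let $\b$ be $B$-bounded. Take the number $\eps$ which Lemma \ref{lem:fibered}(2) assigns to $B$ and the fibered class $\theta$. It does not depend on $\b$.

\begin{claim}
The polynomial $P$ has no zero with $|z|\le1$ and $0<|t|<\eps$.
\end{claim}

Let $z_0,t_0\in\C\setminus\{0\}$. By (S), and since $P$ and $Q$ are coprime,
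\begin{equation}\label{equ:nozero}
H_*(W;\b\otimes z_0^\phi\otimes t_0^\theta)=0\quad\Longrightarrow\quad P(z_0,t_0)\ne0.
\end{equation}
If $|z_0|=1$, then $\b\otimes z_0^\phi$ is $B$-bounded. Hence $P$ has no zero with $|z|=1$ and $0<|t|<\eps$. By the argument principle, the number of zeros of $P(\,\cdot\,,t)$ in the open unit disk is the same for all $t$ with $0<|t|<\eps$.

Suppose that this number is positive. Letting $t\to0$, we find a point $(z_*,0)$ on the curve $P=0$. No branch of the curve lies in a coordinate axis. A branch through $(z_*,0)$ therefore has a Puiseux parametrization
\[ z=u(s)\,s^a,\qquad t=s^b, \]
with integers $a\ge0$, $b\ge1$ and a holomorphic function $u$ with $u(0)\neq0$. Along this branch
\[ \b\otimes z^\phi\otimes t^\theta=\big(\b\otimes u(s)^\phi\big)\otimes s^{a\phi+b\theta}. \]
For small $s$ the representations $\b\otimes u(s)^\phi$ are all $B'$-bounded for a single $B'$, and the class $a\phi+b\theta$ is fibered. By Lemma \ref{lem:fibered}(2), $W$ is acyclic for all sufficiently small $s\neq0$. This contradicts \eqref{equ:nozero}, and the claim is proved.

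In particular $P(0,t)\neq0$ for $0<|t|<\eps$. Since $\Delta(t)Q(0,t)\doteq t^vP(0,t)$, we obtain (2).
\end{proof}

\begin{corollary}\label{cor:delta}
Let $(W,R)$ be admissible. After passing to a finite cover, there is a class $\theta\in H^1(W;\Z)$ with the following properties.
\begin{enumerate}
\item For every representation $\b$ over $\Z$, the highest and lowest coefficients of $\Delta_\pm^{\b,\theta}\in\Z[t^{\pm1}]$ are $\pm1$.
\item For every $B$ there is a $\rho>1$ such that, for all $B$-bounded complex representations $\b$, the non-zero roots of $\Delta_\pm^{\b,\theta}$ lie in the annulus $\rho^{-1}\le|t|\le\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\theta_1,\theta_2$ from Lemma \ref{lem:twosided} and put $\theta=\theta_1$. Since $\phi$ vanishes on the group elements occurring in $D_\pm$, we have
\[ \Delta_\pm^{\b,\theta_2}(t)=\Delta_\pm^{\b,\theta}(t^{-1}). \]
Proposition \ref{prop:onesided}, applied to $\theta_1$ and to $\theta_2$, now gives both statements for $\Delta_-$. For $\Delta_+$ we reverse the orientation of $R$ and apply the proposition to $-\theta_1$ and $-\theta_2$. This is allowed because the negative of a fibered class is fibered.
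\end{proof}

\subsection{Unit values of polynomials}

The study of algebraic integers at which a polynomial takes a unit value goes back to Skolem \cite{Sk34}. We need two versions with archimedean conditions. The first has a direct proof. For the second we use the following special case of a theorem of Moret-Bailly \cite[Th\'eor\`eme~1.3]{MB89}. It is obtained by applying that theorem to $\operatorname{Spec}\Z[1/p][s,F^{-1}]$, with a condition at the real place and none at $p$.

\begin{theorem}\label{thm:mb}
Let $F\in\Z[s]$ be monic, let $p$ be a prime and let $J\subset\R$ be a non-empty open interval. There is an algebraic number $s_0$, all of whose conjugates lie in $J$, such that $F(s_0)\ne0$ and both $s_0$ and $F(s_0)^{-1}$ are integral over $\Z[1/p]$.
\end{theorem}

\begin{lemma}\label{lem:arith}
Let $f\in\Z[t^{\pm1}]$ have highest and lowest coefficients $\pm1$, and let $\Lambda$ be $\Z$ or $\Z[1/p]$. There is a non-real $\la$ of modulus one such that $\la^{\pm1}$ are integral over $\Lambda$ and $f(\la)$ is a unit of $\Lambda[\la]$. Furthermore we can arrange the following.
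\begin{enumerate}
\item If $\Lambda=\Z$, then $\la$ has a conjugate whose modulus exceeds a given number $\rho$.
\item If $\Lambda=\Z[1/p]$, then all conjugates of $\la$ have modulus one, and $\la$ is not an algebraic unit.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a monic $F\in\Z[s]$ of degree $\delta=\deg f$ with
\[ F(t+t^{-1})=\pm f(t)f(t^{-1}). \]
Suppose that $s_0\in(-2,2)$ and that $s_0$ and $F(s_0)^{-1}$ are integral over $\Lambda$. Let $\la$ be a root of $t^2-s_0t+1$. Then $\la$ is non-real of modulus one, and $\la$, $\la^{-1}$ and $f(\la)^{-1}$ are integral over $\Lambda$. An element of $\Lambda[\la]$ whose inverse is integral over $\Lambda$ is a unit of $\Lambda[\la]$. So $\la$ and $f(\la)$ are units of that ring. Since $\la$ has degree two over $\Q(s_0)$, its conjugates are all the solutions of $t+t^{-1}=s'$, where $s'$ runs over the conjugates of $s_0$. It remains to choose $s_0$.

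(1) Let $m>\delta$ be a power of two, and define the monic polynomial $T_m\in\Z[s]$ by $T_m(t+t^{-1})=t^m+t^{-m}$. It is irreducible, hence prime to $F$, and it has $m$ simple roots in $(-2,2)$. Consider
\[ G_y(s)=(s-y)\,F(s)\,T_m(s)-1. \]
This polynomial is linear in $y$ with coprime coefficients, so it is irreducible in $\Q[y,s]$. By Hilbert's irreducibility theorem, $G_y$ is irreducible in $\Q[s]$ for infinitely many positive integers $y$. We choose such a $y$, sufficiently large.

As $y\to\infty$, the polynomials $-G_y/y$ converge to $FT_m$ uniformly on $[-2,2]$, and $FT_m$ changes sign at each root of $T_m$. So $G_y$ has at least $m$ roots in $(-2,2)$. Let $s_0$ be one of them. It is an algebraic integer, and so is $F(s_0)^{-1}=(s_0-y)T_m(s_0)$. Since $G_y$ is monic and $G_y(y)=-1$, the number $s_0$ has a real conjugate greater than $y$. Hence $\la$ has a conjugate greater than $y-1$.

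(2) Apply Theorem \ref{thm:mb} with $J=(0,1)$. All conjugates of $\la$ then have modulus one. The norm of $s_0$ lies strictly between $0$ and $1$, so $s_0=\la+\la^{-1}$ is not an algebraic integer. Hence $\la$ is not an algebraic unit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:onlyif}}

Let $\wt W$ and $\theta$ be given by Corollary \ref{cor:delta}. The polynomials $\Delta_\pm$ below are those of the cover. By \eqref{equ:shapiro} and \eqref{equ:unit}, we have to find $\la$ such that $\Delta_\pm^{\b,\theta}(\la)$ are units of $\Lambda[\la]$, and such that no conjugate of $\la$ is a root of any $\Delta_\pm^{\b\otimes\eta,\theta}$.

Choose $B$ so that the restriction of $\b$ to $\pi_1(\wt W)$ is $B$-bounded, and let $\rho$ be the number given by Corollary \ref{cor:delta}(2). By Corollary \ref{cor:delta}(1), we can apply Lemma \ref{lem:arith} to
\[ f=\Delta_-^{\b,\theta}\cdot\Delta_+^{\b,\theta}. \]
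The resulting $\la$ satisfies (a) and (c).

Let $\eta$ be a permutation representation. The polynomials $\Delta_\pm^{\b\otimes\eta,\theta}$ have integer coefficients, so for (b) it suffices to find one conjugate of $\la$ which is not a root. If $\Lambda=\Z$, we use that $\b\otimes\eta$ is $B$-bounded. All roots then have modulus at most $\rho$, whereas $\la$ has a larger conjugate. If $\Lambda=\Z[1/p]$, we use Corollary \ref{cor:delta}(1) for $\b\otimes\eta$. All non-zero roots are then algebraic units, whereas $\la$ is not. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:norm}}

We first restrict scalars in Theorem \ref{thm:onlyif}, taking $\b$ to be trivial. The matrices $\a_\la(g)$ are monomial, and their non-zero entries are powers of $\la$. In particular $\a_\la$ is unitary.

The ring $\Lambda[\la]$ is a free $\Lambda$-module of finite rank, so we can view $\a_\la$ as a representation $\a_\la^\Lambda$ over $\Lambda$. This does not change the homology groups, and the complexification of $\a_\la^\Lambda$ is the direct sum of the $\a_{\la'}$ over all conjugates $\la'$ of $\la$. The determinant of $\a_\la^\Lambda(g)$ is the norm of an element $\pm\la^j$. It equals $1$, because $\la$ and $-1$ both have norm $1$ in the quadratic extension $\Q(\la)/\Q(\la+\la^{-1})$. If $\Lambda=\Z[1/p]$, then by (c) the invariant quadratic form
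\[ (x_i)\mapsto\sum_i\operatorname{Tr}_{\Q(\la)/\Q}(x_i\overline{x_i}) \]
is positive definite. Thus $\a_\la^\Z$ and $\a_\la$ (for $\Lambda=\Z$) and $\a_\la^{\Z[1/p]}$ are of the kinds (1), (2) and (3) in Theorem \ref{thm:main}.

\begin{proof}[Proof of the `only if' direction of Theorem \ref{thm:main}]
Let $(M,\g)$ be taut. By \eqref{equ:shapiro}, the homology of a finite cover of $(M,R_\pm)$ is that of $(M,R_\pm)$ twisted by a further permutation representation. So Lemma \ref{lem:addsutures} allows us to assume that $\g\neq\emptyset$. Then $R_-$ and $R_+$ are both non-empty.

Let $W$ be the double of $M$ along $R=R_-\cup R_+$. The manifold $X$ consists of two copies of $M$, and each meets both $\partial_-X$ and $\partial_+X$. Since $R$ is incompressible, $W$ is irreducible, and its boundary is a non-empty union of tori. It is not a solid torus, because it contains the homologically non-trivial incompressible surface $R$, which has no disk components. By \cite[Corollary~5.3]{Ga83} and \cite[Corollary~2]{Th86}, the homologous surfaces $R_-$ and $R_+$ are norm minimizing in $W$; see also \cite[Section~4.3]{FK13}. Hence so is $R$, and $(W,R)$ is admissible.

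We restrict the three representations above to $\pi_1(M)$. By Theorem \ref{thm:onlyif}(a), $(M,\g)$ is a homology product for each of them. Since $M$ is a retract of $W$, every permutation representation of $\pi_1(M)$ extends to $\pi_1(W)$. So Theorem \ref{thm:onlyif}(b) gives the assertion about finite covers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:norm}]
Among the norm minimizing surfaces dual to $\phi$, let $R$ have the fewest components. Then no non-empty union of components of $R$ is null-homologous. It follows that $R$ has no disk or sphere components, and that every component of $X$ meets both $\partial_\pm X$. So $(N,R)$ is admissible.

Let $\a=\a_\la^\Z$. Over every field $\F$, the maps $\iota_\pm$ induce isomorphisms on homology with coefficients in $\a_\F$. The formula \eqref{equ:product}, with $V=\a_\F$, then shows that the torsion has degree $-k\chi(R)=k\|\phi\|_T$.
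\end{proof}

\subsection{Remarks and a question}\label{section:remarks}

\begin{remark}
The proof yields two further statements.
\begin{enumerate}
\item The representation in Theorem \ref{thm:main}(1) can be chosen faithful, and so that finitely many prescribed covers are homology products over $\Z$. Indeed, $\pi_1(W)$ is virtually special and hence linear over $\Z$ (see \cite{AFW15}). Let $\b_0$ be the sum of the trivial representation and a faithful integral one. Let $\eta_0$ be the sum of the trivial representation and the permutation representations of the given covers. Apply Theorem \ref{thm:onlyif} to $\b=\b_0\otimes\eta_0$, and use $\a_\la^\Z\otimes\b_0$.
\item For $(M,\g)$ as in Theorem \ref{thm:main} and taut, there is a representation $\a$ into $\SL(k,\Z)$ such that $(M,\g)$ is an $(\a\otimes\eta)$-homology product over $\C$ for \emph{every} unitary representation $\eta$. Take $\a=\a_\la^\Z$, where now $\la+\la^{-1}$ is a large integer. Both conjugates of $\la$ then lie outside the annulus of Corollary \ref{cor:delta}(2) for $B=1$.
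\end{enumerate}
\end{remark}

An integral representation has finite image exactly when it preserves a positive definite form. The following question therefore asks whether cases (1) and (3) of Theorem \ref{thm:main} can be merged once the assertion about covers is dropped.

\begin{question}
Is every taut sutured manifold, other than a ball or a solid torus, a homology product over $\Z$ for some representation into $\gl(k,\Z)$ with finite image?
\end{question}

We have not been able to decide this. Theorem \ref{thm:main}(3) gives such a representation, except for finiteness of the image, after inverting any one prime. The proof of Lemma \ref{lem:arith}(1) also comes close. There $\la$ has degree $2(m+\delta+1)$ with $m$ arbitrarily large, while at most $2\delta+2$ of its conjugates lie off the unit circle. So in Theorem \ref{thm:main}(2) all but an arbitrarily small proportion of the Galois conjugates of $\a$ can be made unitary. One cannot simply take $\la$ to be a root of unity of large order. If $f$ has a root which is not a root of unity, then $f(\zeta)$ is a unit for only finitely many roots of unity $\zeta$ \cite{BIR08}.

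\end{document}
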